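\documentclass[12pt,twoside,letterpaper]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\numberwithin{equation}{subsection}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HP}{\mathsf{HP}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\gr}{\operatorname{\mathsf{gr}}}
\newcommand{\Sym}{\operatorname{\mathsf{Sym}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\tP}{\widetilde{P}}

\begin{document}
\title[Zeroth Poisson homology of symmetric powers]{A short computation of the zeroth Poisson homology of symmetric powers of quasihomogeneous surface singularities}
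\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a quasihomogeneous surface in $\C^3$ whose only singular point is the origin. Etingof and Schedler proved that the duals of the zeroth Poisson homology groups of the symmetric powers of $X$ form a polynomial algebra, and found the degrees and weights of its generators. We give a short, elementary proof of this theorem, which treats all such surfaces at once. Taking leading terms along a plane embeds an associated graded algebra into an explicit polynomial algebra, and a dimension count on the Milnor fiber shows that the embedding is onto.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}
Give the variables of $R:=\C[x,y,z]$ positive integer weights $a,b,c$, and write $|f|$ for the weight of a homogeneous element $f$. Fix a homogeneous polynomial $Q$ of weight $d$ whose set of critical points is $\{0\}$, and let $X\subset\C^3$ be the surface $Q=0$. The formula
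\begin{equation}
\{f,g\}:=\nabla Q\cdot(\nabla f\times\nabla g)
\end{equation}
defines a Poisson bracket of weight $d-a-b-c$ on $R$. Since $Q$ is central, the bracket descends to $A:=\OO_X=R/(Q)$.

The partial derivatives $Q_x,Q_y,Q_z$ cut out the origin, so they form a regular sequence, and their weights $d-a$, $d-b$, $d-c$ are positive. Choose homogeneous polynomials $e_1,\ldots,e_\mu$, of weights $n_1,\ldots,n_\mu$, which give a basis of the Jacobi ring
\begin{equation}
J_Q:=R/(Q_x,Q_y,Q_z).
\end{equation}
The Hilbert series of $J_Q$ is thus $h(J_Q;t)=\sum_i t^{n_i}$.

The zeroth Poisson homology of a Poisson algebra $B$ is $\HP_0(B):=B/\{B,B\}$, and linear functionals on it are called \emph{Poisson traces}. We are concerned with the symmetric powers $X^{(n)}$ of $X$, whose coordinate rings are the Poisson algebras $\Sym^nA:=(A^{\otimes n})^{S_n}$. Traces on $\Sym^mA$ and $\Sym^nA$ are multiplied by restricting their tensor product to $\Sym^{m+n}A$. We say that a trace on $\Sym^nA$ has \emph{degree} $n$, and that it has \emph{weight} $-w$ if it is supported in weight $w$.

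Our purpose is to give a simple proof of the main theorem of \cite{ES12}:

\begin{theorem}[Etingof--Schedler]\label{mt}
There is an isomorphism of bigraded algebras $\bigoplus_{n\geq0}\HP_0(\OO_{X^{(n)}})^*\cong P$, where
\begin{equation}
P:=\C[u_{ij}: 1\leq i\leq\mu,\ j\geq0],\qquad \deg u_{ij}=j+1,\quad |u_{ij}|=-(n_i+jd).
\end{equation}
\end{theorem}

In other words, if $t$ records weight and $s$ records degree, the algebra of traces is freely generated by a bigraded space $L$ with
\begin{equation}
h(L;t^{-1},s)=\frac{h(J_Q;t)\,s}{1-t^ds}.
\end{equation}

\subsection{Earlier work}
The case $n=1$, namely $\HP_0(A)\cong J_Q$, is due to Alev and Lambre \cite{AL}. For $X=\C^2/G$ with $G<\SL_2(\C)$ finite, Theorem \ref{mt} implies Alev's conjecture comparing the zeroth Poisson homology of $X^{(n)}$ with the zeroth Hochschild homology of its quantization. See \cite[\S 1.2]{ES12} for this and other applications, and \cite{ES18} for a survey.

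The only earlier proof of the theorem known to us is the original one. It assembles the cokernels of the operators $\{\alpha x+\beta y,-\}$ into an equivariant pro-vector bundle on $\PP^1$, and finds its splitting type by computing the sections of all its negative twists \cite[\S 2]{ES12}. It then compares this bundle with the orbit space of an infinite-dimensional group of Poisson automorphisms \cite[\S 3]{ES12}. Kleinian singularities of type $A$ require a separate argument with normal forms \cite[\S 4]{ES12}.

We take several ideas from that proof: viewing traces as invariant polynomials, filtering these by order of vanishing along the plane $\langle x,y\rangle$, and considering polynomials $H$ for which $H_z$ is divisible by a power of $Q$. Two changes make the argument short. First, we use the plane only to bound the algebra of traces from above, and obtain the opposite bound from the smooth surface $Q=1$. The upper bound needs only a spanning set of $A/\{x,A\}$, so there is no bundle to compute and no orbit space to study. Second, we adjoin $\alpha$ and $\beta$ as independent scalars, whereas in \cite{ES12} they must themselves be traces. This removes the exception in type $A$.

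The surfaces $Q=\lambda$ also occur in \cite[\S 5]{ES12}, where they are used to deduce consequences of the theorem. The traces that we use on $Q=1$ are those of \cite[Theorem 1.1.1]{ES14}; we need only their independence, which we prove directly. Lemma \ref{milnor} goes back to Brieskorn and Sebastiani \cite{Br,Se}. Finally, our upper bound is related to the estimates of Vorontsov and of Bolsinov, Izosimov, and Kozlov for the degrees of invariants of a finite-dimensional Lie algebra in terms of a pencil of operators; see \cite[\S 5]{BIK}. None of these results is assumed below.

\subsection{Poisson traces as invariant polynomials}
We recall the reformulation of \cite[\S 1.3]{ES12}, with its proof. Let $B$ be a Poisson algebra. Since the tensors $f^{\otimes n}$ span $\Sym^nB$, a linear functional $T$ on $\Sym^nB$ is the same thing as a homogeneous polynomial $F(f)=T(f^{\otimes n})$ of degree $n$ on $B$. The product of functionals becomes the pointwise product of polynomials. Write $D_gF$ for the derivative of $F$ in the direction $g\in B$, and call $F$ \emph{invariant} if
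\begin{equation}\label{invdef}
(D_{\{g,f\}}F)(f)=0\quad\text{for all }f,g\in B.
\end{equation}

\begin{lemma}\label{invlem}
The functional $T$ is a Poisson trace if and only if $F$ is invariant.
\end{lemma}

\begin{proof}
For $g\in B$, let $g^{(k)}\in B^{\otimes n}$ be $g$ placed in the $k$-th factor, and put $\widehat g:=\sum_kg^{(k)}$. By Newton's formulas, $f^{\otimes n}=f^{(1)}\cdots f^{(n)}$ is a polynomial in the power sums $\widehat{f^m}$, so the elements $\widehat g$ generate the algebra $\Sym^nB$. The identity $\{pq,r\}=\{p,qr\}+\{q,pr\}$ then shows that the elements $\{\widehat g,f^{\otimes n}\}$ span all brackets. The value of $T$ on such an element is the left side of \eqref{invdef}.
\end{proof}

Let $I=\bigoplus_nI_n$, where $I_n$ is the graded dual of $\HP_0(\Sym^nA)$. We regard $I$ as a bigraded algebra of invariant polynomials on $A$. Each of its elements factors through a finite-dimensional quotient $A/A_{>w}$, where $A_{>w}$ is the part of weight greater than $w$. It is enough to prove that $I\cong P$, since then each $I_n$ is finite-dimensional and so equals the full dual.

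\subsection{A spanning set and a lower bound}
We will deduce the theorem from two propositions. The first gives a spanning set modulo $\{x,A\}$, together with a rule for rewriting its elements as $x$ moves toward $y$.

\begin{proposition}\label{span}
For $1\leq i\leq\mu$ and $j\geq0$ there are homogeneous elements $g_{ij},g'_{ij}\in A$, of weights $n_i+j(d-a)$ and $n_i+j(d-b)$ respectively, such that:
\begin{enumerate}
\item[(i)] $\alpha^{-j}g_{ij}-\beta^{-j}g'_{ij}\in\{\alpha x+\beta y,A\}$ for all $\alpha,\beta\in\C^\times$;
\item[(ii)] the $g_{ij}$ span $A/\{x,A\}$.
\end{enumerate}
\end{proposition}

The second supplies enough traces, with no information about their weights. Let $P_n$ be the part of $P$ of degree $n$, which is finite-dimensional.

\begin{proposition}\label{lower}
For all $n$, we have $\dim I_n\geq\dim P_n$.
\end{proposition}

These are proved in \S\ref{spansec} and \S\ref{lowersec}, and combined in \S\ref{mtsec}.

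\section{Proof of Proposition \ref{span}}\label{spansec}

We identify polynomial vector fields on $\C^3$ with triples of elements of $R$. The Euler field $E:=(ax,by,cz)$ satisfies $E(Q)=d\cdot Q$. Direct computation gives, for $f$ homogeneous and $p,q,r$ arbitrary,
\begin{gather}
\dv(fE)=(|f|+a+b+c)f,\label{euler}\\
\{x,p\}+\{y,q\}+\{z,r\}=-\nabla Q\cdot\curl(p,q,r).\label{curl}
\end{gather}
Taking $(p,q,r)=\nabla G$ in \eqref{curl}, we find that, for $G\in R$,
\begin{equation}\label{swap}
Q\mid G_z\quad\Longrightarrow\quad\{x,G_x\}+\{y,G_y\}=0\ \text{ in }A.
\end{equation}
We also have
\begin{equation}\label{brackets}
\{R,R\}=\{\xi(Q):\dv\xi=0\}=\{x,R\}+\{y,R\}.
\end{equation}
Indeed, $\nabla f\times\nabla g$ is divergence-free, so the first space lies in the second. By the Poincar\'e lemma, a divergence-free field has the form $\curl(p,q,r)$, and we can make $r=0$ by subtracting a gradient. So by \eqref{curl} the second space lies in the third, which lies in the first.

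Now set $g_{i0}=g'_{i0}:=e_i$. For $j\geq1$, set
\begin{equation}
H_{ij}:=\int_0^zQ^{j-1}e_i\,dz,\qquad
g_{ij}:=\{y,\partial_x^{j-1}H_{ij}\},\qquad
g'_{ij}:=-\{x,\partial_y^{j-1}H_{ij}\}.
\end{equation}
Since $|H_{ij}|=n_i+(j-1)d+c$, these elements have the stated weights.

\begin{proof}[Proof of (i)]
We may assume $j\geq1$. Put $G_k:=\partial_x^k\partial_y^{j-1-k}H_{ij}$ for $0\leq k\leq j-1$. Every partial derivative $G$ of $H_{ij}$ of order $j-2$ satisfies $Q\mid G_z$, so \eqref{swap} gives $\{x,G_k\}+\{y,G_{k-1}\}=0$ in $A$ for $1\leq k\leq j-1$. Hence the following bracket telescopes:
\[
\Bigl\{\alpha x+\beta y,\ \sum_{k=0}^{j-1}\alpha^{-k-1}\beta^{k-j}G_k\Bigr\}
=\alpha^{-j}\{y,G_{j-1}\}+\beta^{-j}\{x,G_0\}
=\alpha^{-j}g_{ij}-\beta^{-j}g'_{ij}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (ii)]
For $j\geq1$, define a linear map
\begin{equation}
\phi_j:Q^{j-1}R\to A/\{x,A\},\qquad\phi_j(H_z):=\{y,\partial_x^{j-1}H\}.
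\end{equation}
It is well defined, because $H_z$ determines $H$ up to $\C[x,y]$, and
\[
\{y,\C[x,y]\}=Q_z\,\C[x,y]=\{x,\C[x,y]\}.
\]
Note that $\phi_j(Q^{j-1}e_i)=g_{ij}$. Let $W_j$ be the image of $\phi_j$, and let $W_0:=A/\{x,A\}$. The graded space $W_j$ lies in weights at least $j(d-a)$, and $d>a$. So it suffices to show that
\begin{equation}\label{step}
W_j\subseteq\langle g_{1j},\ldots,g_{\mu j}\rangle+W_{j+1}\qquad(j\geq0).
\end{equation}

Every polynomial is a linear combination of the $e_i$ plus a term $\xi(Q)$, where $\xi$ is a vector field, and only this last term needs attention. By \eqref{euler}, there is $f\in R$ with $\dv(Q^jfE)=Q^j\dv\xi$. Then $\eta:=\xi-fE$ satisfies
\begin{equation}\label{eta}
\dv(Q^j\eta)=\xi(Q^j).
\end{equation}

If $j=0$, then $\eta$ is divergence-free and $\xi(Q)=\eta(Q)$ in $A$. By \eqref{brackets}, the class of $\xi(Q)$ lies in $W_1$, as required.

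If $j\geq1$, write $Q^j\eta=(p,q,r)$, so that \eqref{eta} reads $jQ^{j-1}\xi(Q)=p_x+q_y+r_z$. We apply $\phi_j$ to each term. By definition, $\phi_j(p_x)=\phi_{j+1}(p)$. Next, $\phi_j(q_y)=\{y,G_y\}$ for $G:=\partial_x^{j-1}\int_0^zq\,dz$. This is zero modulo $\{x,A\}$ by \eqref{swap}, since $Q$ divides $G_z=\partial_x^{j-1}q$. Finally, $\phi_j(r_z)=\{y,\partial_x^{j-1}r\}=0$, since $Q$ divides $\partial_x^{j-1}r$. Thus $\phi_j(Q^{j-1}\xi(Q))\in W_{j+1}$, which proves \eqref{step}.
\end{proof}

\section{Proof of Proposition \ref{lower}}\label{lowersec}

Let $A':=R/(Q-1)$ be the Poisson algebra of functions on the Milnor fiber $X'$. For the increasing filtration by weight, we have $\gr A'=A$, and hence $\gr\Sym^nA'=\Sym^nA$. A nonzero bracket of homogeneous elements of $\Sym^nA$ is the top-weight term of the bracket of their lifts, so there is a surjection
\begin{equation}\label{semicont}
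\HP_0(\Sym^nA)\onto\gr\HP_0(\Sym^nA').
\end{equation}
It is therefore enough to find $\dim P_n$ linearly independent traces on $\Sym^nA'$. We begin with $n=1$.

\begin{lemma}\label{milnor}
There are $\mu$ linearly independent Poisson traces $T_1,\ldots,T_\mu$ on $A'$.
\end{lemma}

\begin{proof}
The space $M:=R/\{R,R\}$ is a nonnegatively graded $\C[Q]$-module. We have $M/(Q-1)M=\HP_0(A')$, and $M/QM$ surjects onto $J_Q$. So it suffices to show that $M$ is free. Because of the grading, this amounts to showing that $Q$ kills no nonzero homogeneous element.

Suppose that $f$ is homogeneous and $Qf\in\{R,R\}$. By \eqref{brackets}, $Qf=\xi(Q)$ with $\dv\xi=0$. The field $fE-d\cdot\xi$ annihilates $Q$. Since $Q_x,Q_y,Q_z$ is a regular sequence, this field equals $\theta\times\nabla Q$ for some vector field $\theta$. Taking divergences gives $(|f|+a+b+c)f=\nabla Q\cdot\curl\theta$, so $f\in\{R,R\}$ by \eqref{curl}.
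\end{proof}

The polynomial $Q$ is irreducible, since two factors would vanish together along a curve of critical points. So $A$ is a domain, and hence so is $A'$. Moreover, $\nabla Q$ vanishes nowhere on $X'$, so $X'$ is smooth and Hamiltonian vector fields span all its tangent spaces. Consequently the Poisson center of $A'$ is $\C$. Also, a nonzero Poisson ideal of $A'$ contains $1$: given a point of $X'$, repeated brackets turn any nonzero function into one that does not vanish there.

\begin{lemma}\label{indep}
If $p_1,\ldots,p_\mu\in A'$ satisfy $\sum_iT_i(p_if)=0$ for all $f\in A'$, then all $p_i$ are zero.
\end{lemma}

\begin{proof}
We use the standard argument with a shortest relation. The tuples $(p_i)$ in question form an $A'$-module. It is stable under each $\{g,-\}$, since $T_i(\{g,p_i\}f)=-T_i(p_i\{g,f\})$. Suppose that it is nonzero. Let $S\subseteq\{1,\ldots,\mu\}$ be minimal among the supports of its nonzero elements, and fix $k\in S$. The $k$-th entries of the tuples supported in $S$ form a nonzero Poisson ideal, so one such tuple has $p_k=1$. For every $g$, the tuple $(\{g,p_i\})$ then has smaller support, and so vanishes. Thus all $p_i$ are constants, contradicting the linear independence of the $T_i$.
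\end{proof}

Now consider the polynomials $f\mapsto T_i(f^{j+1})$ on $A'$, for $1\leq i\leq\mu$ and $j\geq0$. They are invariant, since $(j+1)f^j\{g,f\}=\{g,f^{j+1}\}$. Their differentials at the point $x\in A'$ are the functionals $f\mapsto(j+1)T_i(x^jf)$. These are linearly independent by Lemma \ref{indep}, because $\C[x]$ embeds in $A'$. Hence the polynomials are algebraically independent, and their monomials of degree $n$ are $\dim P_n$ linearly independent invariants. By Lemma \ref{invlem} and \eqref{semicont}, this proves Proposition \ref{lower}.\qed

\section{Proof of Theorem \ref{mt}}\label{mtsec}

Adjoin variables $\alpha,\beta$ of degree one and weights $-a,-b$, and put
\begin{equation}
\tI:=I[\alpha,\beta],\qquad\tP:=P[\alpha,\beta],\qquad v:=\alpha x+\beta y.
\end{equation}
An element $F\in\tI$ is a family of invariant polynomials on $A$ parameterized by $(\alpha,\beta)\in\C^2$. We expand each member of the family about the corresponding point $v$:
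\begin{equation}
F(v+f)=F_0(f)+F_1(f)+F_2(f)+\cdots,
\end{equation}
where $F_k$ is homogeneous of order $k$ in $f\in A$ and polynomial in $\alpha,\beta$. Let $\tI^k$ be the set of $F$ with $F_m=0$ for all $m<k$. This is a descending algebra filtration by bigraded ideals. It is finite in each degree, since $\tI^{n+1}$ is zero in degree $n$.

Let $F\in\tI^k$. Invariance says that $(D_{\{g,v\}+\{g,f\}}F)(v+f)=0$ for all $g\in A$, and the part of this identity of order $k-1$ in $f$ is $D_{\{g,v\}}F_k=0$. Therefore, for every $(\alpha,\beta)$,
\begin{equation}\label{transl}
F_k(f)\text{ depends only on the class of $f$ modulo }\{v,A\}.
\end{equation}
By Proposition \ref{span}.(i), it follows that the two expressions
\begin{equation}\label{sigma}
\sigma_k(F):=F_k\Bigl(\sum_{i,j}\alpha^{-j}u_{ij}\,g_{ij}\Bigr)=F_k\Bigl(\sum_{i,j}\beta^{-j}u_{ij}\,g'_{ij}\Bigr)
\end{equation}
agree. Only finitely many terms of each sum matter, because $F$ factors through some $A/A_{>w}$ and $d>a,b$. The first expression lies in $\tP[\alpha^{-1}]$ and the second in $\tP[\beta^{-1}]$. Hence $\sigma_k(F)\in\tP$.

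\begin{lemma}\label{embed}
The maps $\sigma_k$ define an injective homomorphism $\sigma:\gr\tI\to\tP$ of bigraded $\C[\alpha,\beta]$-algebras.
\end{lemma}

\begin{proof}
Leading terms multiply, so $\sigma$ is a homomorphism of $\C[\alpha,\beta]$-algebras. In $v$ and in the sums in \eqref{sigma}, each element of $A$ of weight $m$ has a coefficient of degree one and weight $-m$. So $\sigma$ preserves the bigrading.

Since $\sigma_k(F)$ is homogeneous of order $k$ in the $u_{ij}$, we can check injectivity for each $k$ separately. Suppose that $F\in\tI^k$ factors through $A/A_{>w}$ and that $\sigma_k(F)=0$. Then $F_k$ vanishes on the span of the $g_{ij}$. By Proposition \ref{span}.(ii), the $g_{ij}$ and $\{v,A\}$ together span the finite-dimensional space $A/A_{>w}$ when $(\alpha,\beta)=(1,0)$. They therefore span it for all $(\alpha,\beta)$ in a Zariski open neighborhood of this point. By \eqref{transl}, $F_k=0$ for all such $(\alpha,\beta)$, and hence identically. Thus $F\in\tI^{k+1}$.
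\end{proof}

Comparing parts of degree $n$ and using Proposition \ref{lower}, we get
\begin{equation}
\dim(\gr\tI)_n=\sum_{m=0}^n(m+1)\dim I_{n-m}\geq\sum_{m=0}^n(m+1)\dim P_{n-m}=\dim\tP_n.
\end{equation}
So $\sigma$ is an isomorphism. Choose $U_{ij}\in\tI^1$, of the same degree and weight as $u_{ij}$, with $\sigma_1(U_{ij})=u_{ij}$, and consider the map of bigraded $\C[\alpha,\beta]$-algebras
\begin{equation}
\tP\to\tI,\qquad u_{ij}\mapsto U_{ij}.
\end{equation}
If $\tP$ is filtered by order in the $u_{ij}$, the associated graded map is $\sigma^{-1}$. The filtrations are finite in each degree, so the map itself is an isomorphism. Reducing it modulo $(\alpha,\beta)$ gives an isomorphism of bigraded algebras $P\cong I$, and Theorem \ref{mt} is proved.\qed

\begin{remark}
It follows that all the dimension estimates of \S\ref{lowersec} are equalities. Thus \eqref{semicont} is an isomorphism, and the polynomials $T_i(f^{j+1})$ freely generate the algebra of traces on the symmetric powers of $X'$. This recovers \cite[Theorem 1.1.1]{ES14} for the surface $X'$.
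\end{remark}

\begin{thebibliography}{ES18}

\bibitem[AL]{AL}
J.~Alev and T.~Lambre, \emph{Comparaison de l'homologie de Hochschild et de l'homologie de Poisson pour une d\'eformation des surfaces de Klein}, Algebra and operator theory (Tashkent, 1997), Kluwer, Dordrecht, 1998, pp.~25--38.

\bibitem[BIK]{BIK}
A.~Bolsinov, A.~Izosimov, and I.~Kozlov, \emph{Jordan--Kronecker invariants of Lie algebra representations and degrees of invariant polynomials}, arXiv:1407.1878.

\bibitem[Br]{Br}
E.~Brieskorn, \emph{Die Monodromie der isolierten Singularit\"aten von Hyperfl\"achen}, Manuscripta Math. \textbf{2} (1970), 103--161.

\bibitem[ES12]{ES12}
P.~Etingof and T.~Schedler, \emph{Zeroth Poisson homology of symmetric powers of isolated quasihomogeneous surface singularities}, J. Reine Angew. Math. \textbf{667} (2012), 67--88; arXiv:0907.1715. Section numbers refer to the version of July 2009.

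\bibitem[ES14]{ES14}
P.~Etingof and T.~Schedler, \emph{Poisson traces for symmetric powers of symplectic varieties}, Int. Math. Res. Not. (2014), no.~12, 3396--3438; arXiv:1109.4712.

\bibitem[ES18]{ES18}
P.~Etingof and T.~Schedler, \emph{Poisson traces, D-modules, and symplectic resolutions}, Lett. Math. Phys. \textbf{108} (2018), 633--678; arXiv:1705.00423.

\bibitem[Se]{Se}
M.~Sebastiani, \emph{Preuve d'une conjecture de Brieskorn}, Manuscripta Math. \textbf{2} (1970), 301--308.

\end{thebibliography}
\end{document}
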